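\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\qp}{{\mathbb Q_p}}
\newcommand{\ql}{{\mathbb Q_\ell}}
\newcommand{\zp}{{\mathbb Z_p}}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathbb Y}
\newcommand{\La}{\Lambda}
\newcommand{\B}{\mathfrak B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathbf d}
\newcommand{\uu}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bas}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

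\begin{document}

\title[Leading terms for critical motives]{On the leading terms of non-commutative $p$-adic $L$-functions of critical motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G40; Secondary 11R23, 19B28}

\begin{abstract}
We regard the Zeta isomorphism of Fukaya and Kato as a map from the determinant of a Selmer complex to the determinant of its local condition. This leads to a short proof, under slightly weaker hypotheses, of the formula of Burns and Venjakob for the leading terms of the $p$-adic $L$-functions of critical motives.
\end{abstract}

\maketitle

\section{Introduction}

Non-commutative Iwasawa theory seeks to interpolate the $L$-values of all twists of a motive by the Artin representations of a $p$-adic Lie extension.

For elliptic curves, a main conjecture of this kind was stated by Coates, Fukaya, Kato, Sujatha and Venjakob in \cite{cfksv}. Fukaya and Kato \cite{FK} went on to treat any critical motive $M$ that is ordinary at $p$. They built two $p$-adic $L$-functions, $\cL_U$ and $\cL$, out of two conjectural objects: a global Zeta isomorphism, which refines the conjecture of Burns and Flach \cite{BF}, and a local epsilon isomorphism. They also computed the values of these functions at an Artin representation $\rho$. If the twist $M(\rho^*)$ has a Selmer group of positive rank, however, those values are zero.

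To cover this case Burns and Venjakob \cite{BV} defined a leading term at $\rho$ by means of Bockstein homomorphisms. Their main result \cite[Thm.~6.7]{BV} expresses the leading terms of $\cL_U$ and $\cL$ through the leading coefficient of the complex $L$-function and the complex and $p$-adic periods and regulators. (They also give an independent application to Tate motives, which we do not revisit.) Their proof adapts that of \cite[Thm.~4.2.26]{FK}, for which see also \cite{V}. It cuts the Zeta and epsilon isomorphisms into their constituents and regroups these as seven automorphisms of the unit object. It also relies on the local Euler characteristic formula, on the comparison result \cite[Lem.~4.1.7]{FK} and, in passing from $\cL_U$ to $\cL$, on a separate descent triangle (cf.\ \cite[Prop.~4.2.17]{FK}). The later work known to us either applies the formula, as in \cite{BV2}, or extends the underlying algebra, as in \cite{Sano}.

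Our purpose here is to prove the same theorem without that decomposition and without those results. We view the Zeta isomorphism as a family of maps
\[ \zeta_Y:\dd(\Sel(Y))\to\dd(Y),\]
one for each local condition $Y$, which does not change when $Y$ is enlarged by a quasi-isomorphism. The Tamagawa Number Conjecture describes $\zeta_Y$ for the Bloch--Kato condition. Each $p$-adic $L$-function is $\zeta_Y$, for another condition $Y$, divided by a basis of $\dd(Y)$. At $\rho$ all these conditions contain a common quasi-isomorphic subcomplex, so there is only one map, between one pair of lines. The formula, for $\cL_U$ and $\cL$ at once, is then the quotient of two vectors in the same line, namely \eqref{num} and \eqref{den} below.

We claim novelty only for this arrangement. The language of local conditions and the construction of heights from Bockstein maps are due to Nekov\'a\v{r} \cite{Nek}. The passage to a discrete valuation ring in Lemma \ref{order} is standard (cf.\ \cite[\S3.2]{BV} and \cite[\S2.3]{Sano}). So is the way an Euler factor arises in Lemma \ref{euler} (cf.\ \cite[Rem.~2.3]{BV} and \cite[\S2.5]{LVZ}). Lemma \ref{inertia} goes back to \cite[\S4.2]{FK}. We prove all of these lemmas, and quote only foundational facts that are needed in order to state the theorem.

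The article is organized as follows. In \S2 we fix notation for determinants, and in \S3 we recall the definition of leading terms. In \S4 we write the Zeta isomorphism in the form described above. In \S5 we recall the construction of the $p$-adic $L$-functions and prove the interpolation formula. Numbered references to \cite{BV} are to the arXiv version.

\section{Preliminaries}

\subsection{Determinant functors}
We write $\dd$ for the determinant functor of \cite[\S1.2]{FK} on perfect complexes over a ring, and $\uu$ for the unit object. A short exact sequence $0\to C'\to C\to C''\to0$ gives an identification $\dd(C)=\dd(C')\dd(C'')$ which is natural for quasi-isomorphisms of such sequences. The functor commutes with derived base change and with duality, and $\dd(C[\pm1])=\dd(C)^{-1}$. Over a field, $\dd(C)$ is a (graded) line and is naturally identified with the determinant of the cohomology $H(C)$.

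We call a morphism $\uu\to\dd(C)$ a \emph{basis} of $\dd(C)$, and we read a morphism $\uu\to\dd(C)^{-1}\dd(D)$ as a morphism $\dd(C)\to\dd(D)$. If $C$ is acyclic, then the quasi-isomorphism $0\to C$ gives a \emph{canonical basis} of $\dd(C)$.

The determinant of a complex $[P\to Q]$ in degrees $i$ and $i+1$ does not depend on the differential. Each isomorphism $f:P\to Q$ therefore gives a basis $\bas f$ of it, namely the canonical basis for the differential $f$. Over a commutative ring, two isomorphisms $f$ and $g$ of finitely generated free modules satisfy
\begin{equation}\label{rule}
\bas f=\det(fg^{-1})^{(-1)^{i+1}}\bas g .
\end{equation}
Indeed, $(\id_P,fg^{-1})$ is an isomorphism between the two acyclic complexes, and so carries $\bas g$ to $\bas f$.

\subsection{Iwasawa algebras}
Let $p$ be an odd prime. Let $F_\infty/\Q$ be a Galois extension, ramified at finitely many primes, which contains the cyclotomic $\zp$-extension $\Q_{\rm cyc}$ and whose group $G$ is a compact $p$-adic Lie group. We put $\La=\zp[[G]]$ and $\Gamma=\Gal(\Q_{\rm cyc}/\Q)$, fix a topological generator $\gamma$ of $\Gamma$, and set $T=\gamma-1$.

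Let $L/\qp$ be a finite extension with ring of integers $\cO$, and let $\rho:G\to{\rm GL}_n(\cO)$ be a continuous representation. The transpose of $\rho$ makes $\cO^n$ and $L^n$ into right $\La$-modules. We indicate the \emph{specialization} $L^n\otimes^{\mathbb L}_\La-$ of a complex or a morphism by a subscript $\rho$.

The epsilon isomorphisms of \S5 are defined over $\widetilde\La=W(\overline{\mathbb F}_p)[[G]]$ and $\widetilde L=\widehat{\Q_p^{nr}}\otimes_\qp L$. Whenever they occur, determinants are tacitly extended to these rings.

\section{Leading terms}

This section recalls the notion of leading term and computes the order of vanishing in the one case that we need.

\subsection{Bockstein homomorphisms}
Let $R$ be the localization of $\cO[[\Gamma]]=\cO[[T]]$ at $(T)$. It is a discrete valuation ring with residue field $L$. Represent a perfect complex $A$ over $\La$ by a bounded complex of finitely generated projective modules, and put
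\[A_R=(R\otimes_\cO\cO^n)\otimes_\La A,\]
where $G$ acts diagonally on $R\otimes_\cO\cO^n$. Then $A_R/TA_R=A_\rho$. The Bockstein homomorphism $\B:H^i(A_\rho)\to H^{i+1}(A_\rho)$ is given by
\begin{equation}\label{bock}
\B[c]=-[T^{-1}dc],
\end{equation}
where $c\in A_R^i$ lifts a cocycle of $A_\rho$. It is minus the connecting map of the sequence $0\to A_\rho\xrightarrow{T}A_R/T^2A_R\to A_\rho\to0$, and so is functorial in $A$.

\begin{defn}\label{lead}
The complex $A$ is \emph{semisimple at $\rho$} if $(H(A_\rho),\B)$ is acyclic. In that case we write $\bas\B$ for the resulting canonical basis of $\dd(H(A_\rho))=\dd(A_\rho)$ and put
\[ r_G(A)(\rho)=\sum_i(-1)^i\dim_L\ker\big(T\mid H^i(A_R)\big).\]
The \emph{leading term at $\rho$} of a morphism $a:\dd(A)\to\uu$ is then
\[ a^*(\rho)=(-1)^{r_G(A)(\rho)}\,a_\rho(\bas\B).\]
\end{defn}

\begin{remark}\label{conv}
These are the notions of \cite[Defs.~3.11 and 3.14]{BV}, with two differences of presentation.

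(i) There $\B$ is the connecting map attached to $A\otimes_\zp E$, where $G$ acts on $E=\zp e_1\oplus\zp e_2$ through $\Gamma$ by $\gamma e_1=e_1$ and $\gamma e_2=e_1+e_2$. The specialization of $A\otimes E$ is the complex of $\gamma$-coinvariants of $A_R\otimes E$. In it one has $Tc'\otimes e_2=-c'\otimes e_1$ for every $c'$, which gives \eqref{bock}.

(ii) The definitions of loc.\ cit.\ are worded for bases of $\dd(A)$. A $p$-adic $L$-function is a basis of $\dd(A)^{-1}=\dd(A[1])$, and is used as such in the proof of \cite[Thm.~6.7]{BV}. We have therefore applied the definitions to $A[1]$. This is the normalization for which the order of vanishing in that theorem is non-negative.
\end{remark}

\subsection{The case of two cohomology groups}

\begin{lem}\label{order}
Suppose that $H^i(A_\rho)=0$ for $i\ne1,2$ and that $\B:H^1(A_\rho)\to H^2(A_\rho)$ is bijective. Then $A$ is semisimple at $\rho$ and $r_G(A)(\rho)=\dim_LH^1(A_\rho)$.
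\end{lem}

\begin{proof}
Semisimplicity holds by definition. A unit entry in a differential of $A_R$ lets us split off an acyclic summand $[R\xrightarrow{1}R]$, so we may suppose that all differentials are divisible by $T$. Then $A_R^i$ has rank $\dim_LH^i(A_\rho)$. Hence $A_R=[R^r\xrightarrow{T\Phi}R^r]$ in degrees $1$ and $2$, with $r=\dim_LH^1(A_\rho)$. By \eqref{bock} the matrix $\Phi$ reduces to $-\B$ modulo $T$, so it is invertible. The only cohomology of $A_R$ is thus $H^2(A_R)=(R/T)^r$.
\end{proof}

\section{Global Zeta isomorphisms}

This section collects the Galois cohomology that enters the conjectures of Fukaya and Kato, and expresses their Zeta isomorphism in terms of local conditions.

\subsection{Galois cohomology}\label{galois}
Let $S$ be a finite set of places of $\Q$ containing $p$, $\infty$ and the primes that ramify in $F_\infty$. Put $S_f=S\setminus\{\infty\}$ and $U=\Spec\Z[1/S]$. Let $X$ be a continuous global representation unramified outside $S$, or a continuous local representation, on a finitely generated projective module over $\La$ or $L$. We write $C(U,X)$ and $C(\Q_v,X)$ for the complexes of continuous cochains, and put
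\[C_S(X)=\bigoplus_{v\in S}C(\Q_v,X),\qquad C_c(U,X)=\cone\big(C(U,X)\to C_S(X)\big)[-1].\]

For $\ell\neq p$ let $D_\ell(X)=X^{I_\ell}$, with geometric Frobenius $\varphi$, and let $t_\ell(X)=0$. For $X$ de Rham over $L$ let $D_p(X)=D_{cris}(X)$, with its Frobenius $\varphi$, and let $t_p(X)=D_{dR}(X)/D^0_{dR}(X)$. Over $L$ we put $P_\ell(X,u)=\det_L(1-\varphi u\mid D_\ell(X))$. The \emph{finite part} $C_f(\ql,X)$ is the subcomplex of $C(\ql,X)$ formed by all $0$-cochains and by the $1$-cocycles with class in $H^1_f(\ql,X)$. We use the following standard facts.

\begin{itemize}
\item[(G1)] The complexes $C(U,X)$, $C_c(U,X)$ and $C(\Q_v,X)$ are perfect. For $X$ over $\La$, their specializations map quasi-isomorphically to the corresponding complexes for $L^n\otimes_\La X$ \cite[Prop.~1.6.5]{FK}.
\item[(G2)] In the derived category there is an isomorphism, functorial in $X$,
\[C_f(\ql,X)\cong\big[D_\ell(X)\xrightarrow{(1-\varphi,\,{\rm pr})}D_\ell(X)\oplus t_\ell(X)\big],\]
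with terms in degrees $0$ and $1$ (\cite[\S3]{BK}, \cite[\S2.4]{FK}).
\item[(G3)] For $X$ de Rham over $L$ one has $t_p(X^*(1))\cong D^0_{dR}(X)^*$, and local duality \cite[Prop.~3.8]{BK} gives
\[C(\qp,X)/C_f(\qp,X)\cong C_f(\qp,X^*(1))^*[-2].\]
\end{itemize}

The complex on the right of (G2) contains $t_\ell(X)[-1]$, with quotient $[D_\ell(X)\xrightarrow{1-\varphi}D_\ell(X)]$. The inclusion defines a functorial morphism $e_X:t_\ell(X)[-1]\to C_f(\ql,X)$ in the derived category. The isomorphism $\eta_\ell(X)$ of \cite[\S2.4]{FK} is defined by trivializing the quotient by the identity:
\[\eta_\ell(X):\dd(t_\ell(X)[-1])\to\dd(C_f(\ql,X)),\qquad w\mapsto w\cdot\bas{\id_{D_\ell(X)}}.\]
When $t_\ell(X)=0$ it is simply a basis of $\dd(C_f(\ql,X))$.

\begin{lem}\label{euler}
Let $X$ be a representation over $L$, de Rham if $\ell=p$, with $P_\ell(X,1)\ne0$. Then $e_X$ is an isomorphism and $\eta_\ell(X)=P_\ell(X,1)\cdot\dd(e_X)$.
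\end{lem}

\begin{proof}
The quotient complex is acyclic, so $e_X$ is an isomorphism and $\dd(e_X)$ sends $w$ to $w\cdot\bas{1-\varphi}$. By \eqref{rule} one has $\bas{\id}=\det(1-\varphi)\bas{1-\varphi}$.
\end{proof}

\subsection{Local conditions}
A \emph{local condition} for $X$ is a perfect subcomplex $Y$ of $C_S(X)$. Its Selmer complex is
\[\Sel(Y)=\cone\big(C(U,X)\oplus Y\xrightarrow{{\rm res}-{\rm incl}}C_S(X)\big)[-1].\]
This is a mapping fibre of $C(U,X)\to C_S(X)/Y$, and it lies in an exact sequence
\[0\to C_c(U,X)\to\Sel(Y)\to Y\to0\]
which is functorial in $Y$. A morphism $z:\dd(C_c(U,X))\to\uu$ therefore induces morphisms
\[z_Y:\dd(\Sel(Y))=\dd(C_c(U,X))\,\dd(Y)\xrightarrow{z\cdot\id}\dd(Y).\]
Suppose that an inclusion $Y\subset Y'$ is a quasi-isomorphism. Then so is $\Sel(Y)\subset\Sel(Y')$. After identifying determinants by these two maps, naturality gives
\begin{equation}\label{natural}
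z_Y=z_{Y'}.
\end{equation}

\subsection{The Tamagawa Number Conjecture}\label{tnc}
Let $M$ be a motive over $\Q$ whose $p$-adic realization $V$ is unramified outside $S$. Fix a Galois stable lattice $T_p\subset V$ and put $\T=\La\otimes_\zp T_p$. An element $\sigma$ of the Galois group, with image $\bar\sigma$ in $G$, acts on $\T$ by $\mu\otimes v\mapsto\mu\bar\sigma^{-1}\otimes\sigma v$.

From now on $\rho$ is an Artin representation defined over a number field $K\subset\C$, and $L=K_\lambda$ for a place $\lambda$ above $p$. The $K$-motive $N=M(\rho^*)$ has $\lambda$-adic realization $W=L^n\otimes_\La\T$ and $L$-function
\[L_K(N,s)=\prod_\ell P_\ell(W,\ell^{-s})^{-1}.\]
We write $L^*_K(N)$ for its leading coefficient at $s=0$, and $L^*_{K,B}(N)$ for the leading coefficient once the Euler factors at a finite set $B$ of primes have been removed.

We suppose that $N$ is \emph{critical}, so that the period map $\alpha_N:(N_B^+)_\C\to(t_N)_\C$ is bijective. (Here $N_B$ is the Betti realization, $t_N$ is the tangent space, and $+$ denotes invariants under complex conjugation.) We also suppose that
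\begin{itemize}
\item[(D)] $H^0_f(N)=H^0_f(N^*(1))=0$.
\end{itemize}
The fundamental line of $N$ is then $\dd(\cH)^{-1}\dd(\Pi)$, where
\[\cH=H^1_f(N)[-1]\oplus H^1_f(N^*(1))^*[-2],\qquad \Pi=N_B^+\oplus t_N[-1].\]
The comparison isomorphisms identify $\Pi_L$ with $W^+\oplus t_p(W)[-1]$. The Bloch--Kato condition is
\[Y_f=W^+\oplus\bigoplus_{\ell\in S_f}C_f(\ql,W),\]
with $W^+$ placed in degree $0$ at $\infty$. One has $\Sel(Y_f)={\rm R}\Gamma_f(\Q,W)$. The identity of $W^+$ and the maps $\eta_\ell(W)$ for $\ell\in S_f$ multiply to give
\[\eta:\dd(\Pi_L)\to\dd(Y_f).\]

As in \cite{FK} and \cite{BV}, the formulation of the conjecture below presupposes the usual conjectures on motives. Two of them matter here. First, the archimedean height gives an isomorphism
\[h_\infty:H^1_f(N)_\C\to H^1_f(N^*(1))^*_\C\]
(the inverse of the map so named in \cite{BV}). Second, for $i=0,1$ the $p$-adic regulators identify $H^i_f(N)_L$ with $H^i_f(\Q,W)$, and likewise for $N^*(1)$. Together with (D) and the global duality $H^i_f(\Q,W)\cong H_f^{3-i}(\Q,W^*(1))^*$, this identifies $H(\Sel(Y_f))$ with $\cH_L$.

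We state only the part of the conjecture that concerns our fixed $\rho$.

\begin{conj}[{\cite[Conj.~2.3.2]{FK}, \cite[Conj.~4.1]{BV}}]\label{zeta}
There are isomorphisms $\zeta:\dd(C_c(U,\T))\to\uu$ over $\La$ and $\zeta_K:\dd(\cH)\to\dd(\Pi)$ over $K$ such that
\[\zeta_K(\bas{h_\infty})=L_K^*(N)\bas{\alpha_N}\ \text{ over }\C,\qquad (\zeta_\rho)_{Y_f}=\eta\circ\zeta_K\ \text{ over }L.\]
\end{conj}

The two equalities spell out the conditions that loc.\ cit.\ expresses through the maps $\vartheta_\infty$ and $\vartheta_\lambda$.

Choose $K$-bases of the two summands of $\cH$ and of the two summands of $\Pi$. Any choice is allowed, in particular the one made in \cite{BV}. Let $R_\infty(N)$ and $\Omega_\infty(N)$ be the determinants of $h_\infty$ and $\alpha_N$ in these bases. Let $x\in\dd(\cH)$ and $y\in\dd(\Pi)$ be the elements $\bas g$, where in each case $g$ carries the first basis to the second. By \eqref{rule} one has $\bas{h_\infty}=R_\infty(N)x$ and $\bas{\alpha_N}=\Omega_\infty(N)^{-1}y$, so that
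\begin{equation}\label{zetaK}
\zeta_K(x)=\frac{L_K^*(N)}{\Omega_\infty(N)R_\infty(N)}\,y.
\end{equation}

\section{The interpolation formula for critical motives}

We keep the setting of \S\ref{tnc} and impose the condition of Dabrowski and Panchishkin: there is a $G_\qp$-stable subspace $\hat V\subset V$ for which $D_{dR}(\hat V)\to t_p(V)$ is bijective. We put
\[\hat\T=\La\otimes_\zp(T_p\cap\hat V),\qquad\hat W=L^n\otimes_\La\hat\T,\]
and fix an isomorphism $\beta:\dd(\T^+)\to\dd(\hat\T)$ over $\widetilde\La$, as in \cite[\S6.2]{BV}.

Since $\rho$ has finite image, $D_{dR}(\hat W)\to t_p(W)$ is also bijective. This map kills $D^0_{dR}(\hat W)$, which is therefore zero. With (G3) we obtain
\begin{equation}\label{tangent}
t_p(\hat W)=D_{dR}(\hat W)=t_p(W),\qquad t_p(\hat W^*(1))=0.
\end{equation}

\subsection{Local epsilon isomorphisms}
The epsilon isomorphism of $\hat W$ has three ingredients (\cite[\S3.3]{FK}; see also \cite[\S2.4]{LVZ}). In view of \eqref{tangent} they take the following form. The first is the rational number
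\[\Gamma_L(\hat W)=\prod_{j\geq1}\big((j-1)!\big)^{-\dim_L{\rm gr}^{-j}D_{dR}(\hat W)}.\]
The second is a basis $\epsilon_{dR}$ of $\dd(\hat W\oplus t_p(W)[-1])$ over $\widetilde L$, whose construction will play no role. The third is the map
\[\theta:\dd(t_p(W)[-1])\to\dd(C(\qp,\hat W)),\qquad w\mapsto\eta_p(\hat W)(w)\cdot\eta_p(\hat W^*(1))^\vee.\]
Here $\vee$ denotes the dual basis, viewed through (G3) as a basis of the determinant of $C(\qp,\hat W)/C_f(\qp,\hat W)$. Again we record only what is predicted at $\rho$.

\begin{conj}[{\cite[Conj.~3.4.3]{FK}, \cite[Conj.~6.1]{BV}}]\label{eps}
There is a basis $\epsilon$ of $\dd(\hat\T\oplus C(\qp,\hat\T))$ over $\widetilde\La$ such that
\[\epsilon_\rho=\Gamma_L(\hat W)\cdot(\id\cdot\theta)(\epsilon_{dR}).\]
\end{conj}

The $p$-adic period $\Omega_p(N)\in\widetilde L^\times$ is defined by
\begin{equation}\label{period}
(\beta_\rho\cdot\id)(y)=\Omega_p(N)\,\epsilon_{dR}.
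\end{equation}
If $y$ and $\epsilon_{dR}$ are read as morphisms with source $\dd(t_p(W))$, then $\Omega_p(N)$ is the automorphism $\beta_\rho\circ y\circ\epsilon_{dR}^{-1}$ of $\dd(\hat W)$, which is how it is written in \cite{BV}.

\subsection{$p$-adic $L$-functions}
For a subset $J$ of $S_f\setminus\{p\}$ consider the local conditions
\begin{align*}
\Y_J&=\T^+\oplus C(\qp,\hat\T)\oplus\bigoplus_{\ell\in J}C_f(\ql,\T),\\
Y_J&=W^+\oplus C(\qp,\hat W)\oplus\bigoplus_{\ell\in J}C_f(\ql,W).
\end{align*}
Granting Conjectures \ref{zeta} and \ref{eps}, we obtain a basis of $\dd(\Y_J)$ and a $p$-adic $L$-function by setting
\[b_J=(\beta\cdot\id)^{-1}(\epsilon)\cdot\prod_{\ell\in J}\eta_\ell(\T),\qquad \cL_J=b_J^{-1}\circ\zeta_{\Y_J}:\dd(\Sel(\Y_J))\to\uu .\]
For $\cL_J$ to be defined, the $\La$-modules $\T^{I_\ell}$ with $\ell\in J$ must be perfect. This is understood whenever we speak of $\cL_J$, and it is automatic if $G$ has no element of order $p$.

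The pairs $(SC_U(\hat\T,\T),\cL_U)$ and $(SC(\hat\T,\T),\cL)$ of Fukaya and Kato are the pairs $(\Sel(\Y_J),\cL_J)$ for $J=\emptyset$ and $J=S_f\setminus\{p\}$ respectively (see \cite[\S6]{V} and \cite[\S6.3]{BV}).

Let $\Upsilon$ be the set of primes $\ell\ne p$ whose inertia group has infinite image in $G$. The next lemma is not needed for $\cL_U$.

\begin{lem}\label{inertia}
Let $\ell\neq p$ and $I=I_\ell$.
\begin{itemize}
\item[(i)] If $\ell\in\Upsilon$, then $\T^I=0$.
\item[(ii)] If $\ell\notin\Upsilon$, then the natural map $(\T^I)_\rho\to W^I$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
(i) As $\T$ is $p$-torsion free and $p$-adically separated, it suffices to show that $(\T/p)^I=0$. An open subgroup of $I$ acts trivially on $T_p/p$, and its image $D$ in $G$ is infinite. So it suffices to show that a measure $\mu\in\mathbb F_p[[G]]$ which is invariant under right translation by $D$ is zero.

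Let $G'$ be an open normal pro-$p$ subgroup of $G$; such subgroups form a neighbourhood base of $1$. Since $D\cap G'\neq1$, there is a smaller open normal subgroup $G''$ of $G$ for which the $p$-group $(D\cap G')/(D\cap G'')$ is non-trivial. This group acts freely on the set of cosets of $G''$ inside any coset $gG'$, and it preserves $\mu$. Hence $\mu(gG')=0$ in $\mathbb F_p$.

(ii) The kernel $I'$ of $I\to G$ has finite index. So $\T^I[1/p]$ is the image of the averaging idempotent of $I/I'$ on the free $\La[1/p]$-module $\La[1/p]\otimes_\qp V^{I'}$. It is therefore projective, and its specialization is the image of the same idempotent on $L^n\otimes_\qp V^{I'}=W^{I'}$. That image is $W^I$.
\end{proof}

\subsection{$p$-adic height pairings}
Our only hypothesis on Euler factors is
\begin{itemize}
\item[(P)] $P_\ell(W,1)\neq0$ for all $\ell\in S_f$, and $P_p(\hat W^*(1),1)\ne0$.
\end{itemize}
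The local condition
\[\hat Y=W^+\oplus C_f(\qp,\hat W)\]
is contained in $Y_f$ and in every $Y_J$.

\begin{lem}\label{common}
If {\rm (P)} holds, then $P_p(\hat W,1)\neq0$, the morphism $\id\oplus e_{\hat W}:\Pi_L\to\hat Y$ is an isomorphism, and the inclusions $\hat Y\subset Y_f$ and $\hat Y\subset Y_J$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Since $D_{cris}(\hat W)$ is a $\varphi$-stable subspace of $D_{cris}(W)$, one has $P_p(\hat W,1)\ne0$. By Lemma \ref{euler} and \eqref{tangent}, the morphisms $e_{\hat W}$ and $e_W$ at $p$ are isomorphisms with the same source. By functoriality the inclusion $C_f(\qp,\hat W)\subset C_f(\qp,W)$ carries the first to the second, so it is a quasi-isomorphism.

The tangent spaces of $\hat W^*(1)$ at $p$, and of $W$ at $\ell\in S_f\setminus\{p\}$, vanish. By Lemma \ref{euler} the corresponding finite parts are acyclic. By (G3), so is $C(\qp,\hat W)/C_f(\qp,\hat W)$.
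\end{proof}

Under (P) we use these maps to make the identifications
\begin{equation}\label{ident}
\begin{gathered}
\dd(Y_J)=\dd(Y_f)=\dd(\hat Y)=\dd(\Pi_L),\\
H(\Sel(Y_J))=H(\Sel(\hat Y))=H(\Sel(Y_f))=\cH_L .
\end{gathered}
\end{equation}
By (G1) the specialization of $\Sel(\Y_\emptyset)$ is $\Sel(Y_\emptyset)$. The Bockstein homomorphism of $\Sel(\Y_\emptyset)$ is thus a map
\[h_p:H^1_f(N)_L\to H^1_f(N^*(1))_L^*.\]
By construction it is the adjoint of Nekov\'a\v{r}'s $p$-adic height pairing \cite[\S11.1]{Nek}, normalized as in \cite[\S6.2]{BV}. We write $R_p(N)$ for its determinant in the chosen bases, and consider the condition
\begin{itemize}
\item[(F)] the $p$-adic height pairing is non-degenerate, that is, $h_p$ is bijective.
\end{itemize}

\subsection{The interpolation formula}

\begin{thm}[{cf.\ \cite[Thm.~6.7]{BV}}]\label{main}
Let $N=M(\rho^*)$ be critical, and suppose that {\rm (P)}, {\rm (D)} and {\rm (F)} hold. Suppose also that the isomorphisms of Conjectures \ref{zeta} and \ref{eps} exist. Let $(A,a,B)$ be either
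\[(SC_U(\hat\T,\T),\,\cL_U,\,S_f)\quad\text{or}\quad(SC(\hat\T,\T),\,\cL,\,\Upsilon\cup\{p\}).\]
Then $A$ is semisimple at $\rho$, the integer $r=r_G(A)(\rho)$ equals $\dim_LH^1_f(\Q,W)$, and
\[a^*(\rho)=(-1)^r\,\frac{L^*_{K,B}(N)}{\Omega_\infty(N)R_\infty(N)}\cdot\Omega_p(N)R_p(N)\cdot\Gamma_L(\hat W)^{-1}\cdot\frac{P_p(\hat W^*(1),1)}{P_p(\hat W,1)}.\]
\end{thm}

\begin{remark}
(i) Conditions (D) and (F) are the conditions $({\rm D}_1)$ and (F) of \cite{BV}. The remaining hypotheses $({\rm A}_1)$, $({\rm B}_1)$ and $({\rm C}_1)$ of \cite[Thm.~6.7]{BV} consist of (P) together with the non-vanishing of $P_p(W/\hat W,1)$ and of $P_\ell(W^*(1),1)$ for $\ell\in S_f$. We do not use these additional conditions.

(ii) The Gamma factor is printed as $\Gamma(\hat V)$ in the statement of loc.\ cit. This must be read as the factor $\Gamma_L(\hat W)$ that enters the proof there, which equals $\Gamma_\qp(\hat V)^n$. For abelian varieties it is $1$.
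\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $J=S_f\setminus B$. For $\ell\in\Upsilon$, Lemma \ref{inertia}(i) and (G2) show that $C_f(\ql,\T)$ is acyclic and that $\eta_\ell(\T)$ is its canonical basis. By \eqref{natural} these summands can be dropped from the local condition. In both cases we may thus take $(A,a)=(\Sel(\Y_J),\cL_J)$.

As $J$ is disjoint from $\Upsilon$, it follows from (G1), (G2) and Lemma \ref{inertia}(ii) that $\Y_J$ and $A$ specialize to $Y_J$ and $\Sel(Y_J)$, and that $\eta_\ell(\T)$ specializes to $\eta_\ell(W)$ for $\ell\in J$. In particular
\[a_\rho=(b_J)_\rho^{-1}\circ(\zeta_\rho)_{Y_J}.\]

By \eqref{ident} the inclusion $\Sel(\Y_\emptyset)\subset A$ induces the identity of $\cH_L$ on the cohomology of the specializations. Since Bockstein homomorphisms are functorial, that of $A$ is $h_p$. Condition (F) and Lemma \ref{order} now give the semisimplicity and the value of $r$. Moreover $\bas\B=R_p(N)x$ by \eqref{rule}, so that
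\begin{equation}\label{reduce}
a^*(\rho)=(-1)^rR_p(N)\,a_\rho(x).
\end{equation}

It remains to divide $(\zeta_\rho)_{Y_J}(x)$ by $(b_J)_\rho$ in the line $\dd(Y_J)$, which is spanned by $y$. The identifications in the first row of \eqref{ident} are made from the maps $\dd(e_X)$ and the canonical bases of acyclic complexes. Under them, Lemma \ref{euler} turns each $\eta_\ell(X)$ into the scalar $P_\ell(X,1)$. Thus
\[\eta=\prod_{\ell\in S_f}P_\ell(W,1),\qquad\id\cdot\theta=\frac{P_p(\hat W,1)}{P_p(\hat W^*(1),1)},\]
where the denominator arises because passing to the dual basis inverts scalars and preserves canonical bases. By \eqref{natural} one has $(\zeta_\rho)_{Y_J}=(\zeta_\rho)_{\hat Y}=(\zeta_\rho)_{Y_f}$. Conjecture \ref{zeta} and \eqref{zetaK} therefore give
\begin{equation}\label{num}
(\zeta_\rho)_{Y_J}(x)=\frac{L^*_K(N)}{\Omega_\infty(N)R_\infty(N)}\prod_{\ell\in S_f}P_\ell(W,1)\cdot y,
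\end{equation}
while Conjecture \ref{eps} and \eqref{period} give
\begin{equation}\label{den}
(b_J)_\rho=\frac{\Gamma_L(\hat W)}{\Omega_p(N)}\cdot\frac{P_p(\hat W,1)}{P_p(\hat W^*(1),1)}\prod_{\ell\in J}P_\ell(W,1)\cdot y .
\end{equation}
Finally, (P) implies that $L^*_{K,B}(N)=L_K^*(N)\prod_{\ell\in B}P_\ell(W,1)$. Dividing \eqref{num} by \eqref{den} and substituting in \eqref{reduce} gives the stated formula.
\end{proof}

\begin{example}
Let $E/\Q$ be an elliptic curve with good ordinary reduction at $p\geq5$, and let $u$ be the unit root of its Frobenius polynomial at $p$. Take $M=h^1(E)(1)$, $F_\infty=\Q(E[p^\infty])$ and $\rho$ trivial. Then (P) and (D) hold, $\Gamma_L(\hat W)=1$, and
\[P_p(\hat W,1)=1-\frac up,\qquad P_p(\hat W^*(1),1)=1-\frac1u,\qquad P_p(W,1)=\Big(1-\frac up\Big)\Big(1-\frac1u\Big).\]
Under its remaining hypotheses, Theorem \ref{main} gives
\[\cL^*(\rho)=(-1)^r\Big(1-\frac1u\Big)^2\frac{L^*_{\Q,\Upsilon}(M)}{\Omega_\infty(M)R_\infty(M)}\,\Omega_p(M)R_p(M).\]
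The factor $(1-1/u)^2$ is the $p$-adic multiplier of Mazur, Tate and Teitelbaum \cite{MTT}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser, 1990, 333--400.

\bibitem{BF} D. Burns and M. Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. 6 (2001), 501--570.

\bibitem{BV} D. Burns and O. Venjakob, \emph{On the leading terms of Zeta isomorphisms and $p$-adic $L$-functions in non-commutative Iwasawa theory}, Doc. Math., Extra Vol. Coates (2006), 165--209; arXiv:math/0511672.

\bibitem{BV2} D. Burns and O. Venjakob, \emph{On descent theory and main conjectures in non-commutative Iwasawa theory}, J. Inst. Math. Jussieu 10 (2011), 59--118; arXiv:0710.4952.

\bibitem{cfksv} J. Coates, T. Fukaya, K. Kato, R. Sujatha and O. Venjakob, \emph{The ${\rm GL}_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005), 163--208.

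\bibitem{FK} T. Fukaya and K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Proc. St. Petersburg Math. Soc. XII, Amer. Math. Soc. Transl. Ser. 2, 219 (2006), 1--85.

\bibitem{LVZ} D. Loeffler, O. Venjakob and S. L. Zerbes, \emph{Local epsilon isomorphisms}, Kyoto J. Math. 55 (2015), 63--127; arXiv:1303.1785.

\bibitem{MTT} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986), 1--48.

\bibitem{Nek} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem{Sano} T. Sano, \emph{Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures}, arXiv:2308.08875.

\bibitem{V} O. Venjakob, \emph{From the Birch \& Swinnerton-Dyer Conjecture over the Equivariant Tamagawa Number Conjecture to non-commutative Iwasawa theory -- a survey}, arXiv:math/0507275.

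\end{thebibliography}

\end{document}
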